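\documentclass{amsart}

\usepackage[a4paper]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\fM}{\mathfrak{M}}
\newcommand{\fB}{\mathfrak{B}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fE}{\mathfrak{E}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\fV}{\mathfrak{V}}
\newcommand{\fc}{\mathfrak{c}}
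\newcommand{\bF}{\mathbf{F}}
\newcommand{\bM}{\mathbf{M}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bSec}{\mathbf{Sec}}
\newcommand{\Tot}{\mathbf{Tot}}
\newcommand{\Sec}{\mathrm{Sec}}
\newcommand{\vir}{\mathrm{vir}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title{Virtual cycles of maps with fields via a single blow-up}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Chen--Janda--Webb that the cosection localized virtual cycle of (quasi-)maps with $p$-fields is, up to sign, the virtual cycle of (quasi-)maps to the complete intersection. The localized cycle is computed from its definition on one blow-up, and the sign appears as a Chern number of projective space. No degeneration of the target, torus localization or shifted symplectic geometry is needed.
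\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a direct proof of the main theorem of Chen--Janda--Webb \cite{CJW}, which recovers the virtual cycle of (quasi-)maps to a complete intersection from a moduli of maps with $p$-fields to the ambient stack (Theorem~\ref{thm:main}).

Let $X\subset Y$ be cut out by a regular section $s$ of a vector bundle $E$. When $H^1(C,f^*E)$ vanishes for all the maps $f\colon C\to Y$ being counted, quantum Lefschetz \cite{KKP} expresses the virtual cycle of maps to $X$ in terms of that of maps to $Y$. In positive genus this vanishing is rare. The remedy of Chang--Li \cite{CL12} is to add a field $p\in H^0(C,f^*E^\vee\otimes\omega_C)$. The moduli $\cM(Y,E)$ of pairs $(f,p)$ has a cosection that degenerates along the moduli $\cM(X)$ of maps to $X$, and the localized cycle of Kiem--Li \cite{KL} satisfies
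\begin{equation}\label{eq:intro}
[\cM(Y,E)]^\vir_\loc=\pm[\cM(X)]^\vir .
\end{equation}

The known proofs of \eqref{eq:intro} are of two kinds. Those of \cite{CL12,CL20,CJW,Pi} degenerate $Y$ to the normal bundle of $X$, apply deformation invariance of the localized cycle, and evaluate the special fiber with a cosection localized form of virtual pullback or of torus localization (see \cite{CKL}). The others translate the problem into a different theory. Kim--Oh \cite{KO} treat GIT targets with localized Chern characters of $2$-periodic complexes. Oh--Thomas \cite{OT24} prove a version without curves, for stacks with the resolution property, using the square root Gysin map of \cite{OT23} and an isotropic rational equivalence. Kiem--Park \cite{KP} obtain a still more general version by identifying localized cycles with virtual Lagrangian cycles of $(-2)$-shifted symplectic stacks.

Our starting point is the example that closes \cite[Section~2]{KL}. If a cosection of a rank $m$ bundle on a smooth $m$-fold has one simple zero, then blowing up that point shows that the localized cycle has degree
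\[
-\int_{\PP^{m-1}}c_{m-1}(\Omega(1))=(-1)^m .
\]
We show that \eqref{eq:intro} is the same computation in a family. Suppose $R\pi_*f^*E$ is resolved as $[V_0\to V_1]$ over the smooth stack of curves with a vector bundle. Then $(f,p)\mapsto(f^*s,p)$ maps $\cM(Y,E)$ to the total space $N$ of $V_0\oplus V_1^\vee$. The preimage of the zero section is $\cM(X)$, and relative to $N$ the cosection is tautological. We blow up the \emph{smooth stack $N$}, instead of the moduli space. The exceptional divisor then pulls back to a projective bundle over $\cM(X)$, however singular $\cM(X)$ may be, and it remains to integrate along the fibers.

\subsection{Main definition and result}\label{sec:defs}

Let $\fM$ be the stack of prestable twisted curves of genus $g$ with $n$ markings, which is smooth \cite{Ol}. Write $\pi\colon\cC\to\fM$ for the universal curve and its base changes, and $\omega$ for the dualizing sheaf of $\pi$. All targets are assumed to be quasi-separated, locally of finite type, and to have affine stabilizers. For a target $Z\to\cC$, the sections of $Z$ over the fibers of $\pi$ form an algebraic stack $\Sec(Z/\cC)$ \cite[Thm~1.3]{HR}. If $\n$ is the universal section, its differential $L\n^*\LL_{Z/\cC}\to\pi^*\LL_{\Sec(Z/\cC)/\fM}$ is adjoint to the \emph{canonical morphism}
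\begin{equation}\label{eq:pot}
\phi\colon\EE:=R\pi_*(L\n^*\LL_{Z/\cC}\otimes\omega[1])\longrightarrow\LL_{\Sec(Z/\cC)/\fM}.
\end{equation}

Let $Y$ be an algebraic stack, $E$ a vector bundle of rank $r$ on $Y$, and $s$ a section of $E$ with zero locus $X$. Let $\cM(Y)$ be an open substack of $\Sec(\cC\times Y/\cC)$, and let $\cM(X)$ be its preimage in $\Sec(\cC\times X/\cC)$. We make two assumptions.
\begin{enumerate}
\item[(i)] $\cM(Y)$ is a separated Deligne--Mumford stack of finite type.
\item[(ii)] The morphism \eqref{eq:pot} is a perfect obstruction theory on $\cM(Y)$ and on $\cM(X)$.
\end{enumerate}

Now take $Z$ to be the total space of $\omega\boxtimes E^\vee$ on $\cC\times Y$. The \emph{moduli of $p$-fields} $\cM(Y,E)$ is the preimage of $\cM(Y)$ in $\Sec(Z/\cC)$. Setting $p=0$ gives an embedding $i\colon\cM(X)\to\cM(Y,E)$. Pairing with $s$ is a map $\W$ from $Z$ to the total space of $\omega$. Its differential, followed by the trace, defines the \emph{cosection} on $\cM(Y,E)$:
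\begin{equation}\label{eq:cosec}
\sigma\colon\EE^\vee\longrightarrow R\pi_*\omega\longrightarrow\OO[-1].
\end{equation}
Let $\chi$ denote the locally constant function $[f]\mapsto\chi(C,f^*E)$.

\begin{theorem}\label{thm:main}
The moduli $\cM(Y,E)$ is Deligne--Mumford, separated and of finite type, and \eqref{eq:pot} is a perfect obstruction theory on it. If $s$ is a regular section, then the degeneracy locus of $\sigma$ is $\cM(X)$, and the cosection localized virtual cycle satisfies
\begin{align}
i_*[\cM(Y,E)]^\vir_\loc&=[\cM(Y,E)]^\vir&&\text{in }A_*(\cM(Y,E)),\label{eq:thma}\\
[\cM(Y,E)]^\vir_\loc&=(-1)^{\chi}\,[\cM(X)]^\vir&&\text{in }A_*(\cM(X)).\label{eq:thmb}
\end{align}
\end{theorem}

\begin{remark}
This contains \cite[Thm~1.1.1]{CJW}. That theorem also assumes that $Y$ and $X$ are smooth along the Deligne--Mumford locus of $Y$, that curves map generically to this locus, and that the universal curve over $\cM(X)$ has a relatively ample line bundle. We use none of these conditions. The added generality can also be obtained from \cite[Corollary~C]{KP}; our contribution is the proof.
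\end{remark}

\subsection{Applications}

As in \cite{CJW}, the theorem covers both standard theories.

\begin{corollary}\label{cor:apps}
Let $s$ be regular. Equations \eqref{eq:thma} and \eqref{eq:thmb} hold in the following cases.
\begin{enumerate}
\item $Y$ is a smooth projective Deligne--Mumford stack, $X$ is smooth, and $\cM(Y)$ is the moduli of twisted stable maps of a fixed class.
\item $Y=[W/G]$ with $W$ an affine l.c.i.\ variety and $G$ reductive, a character is chosen for which $W^{ss}=W^s$, the stable loci of $Y$ and $X$ are smooth, and $\cM(Y)$ is the moduli of $\epsilon$-stable quasimaps of a fixed class.
\end{enumerate}
\end{corollary}

\subsection{Contents of the paper}

Section~\ref{sec:pot} describes the three moduli over the stack of vector bundles, and proves the first sentence of Theorem~\ref{thm:main}. Section~\ref{sec:cosec} makes a smooth base change after which the cosection is tautological. Section~\ref{sec:calc} carries out the blow-up and finishes the proof. Corollary~\ref{cor:apps} is deduced in Section~\ref{sec:apps}. No result of \cite{CJW} is used, and the only input on cosection localization is its definition.

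\subsection{Conventions}\label{sec:conv}

We work over $\CC$ and omit pullbacks of bundles and complexes from the notation. A bold letter denotes a derived stack, and the plain letter its classical truncation. Fiber products involving a bold letter are derived. Derived stacks serve only to keep track of obstruction theories.

We use Kresch's Chow groups with rational coefficients \cite{Kr}. They have flat pullback, projective pushforward, excision, Chern classes and intersection with divisors, with the usual compatibilities, and they vanish above the dimension. Over a finite type stack with affine stabilizers, pullback to a vector bundle stack $\fE$ is an isomorphism \cite[Props~3.5.9, 4.3.2]{Kr}, with inverse $0^!_\fE$. If $\fE'$ is the kernel of a surjection from $\fE$ to a vector bundle $Q$, then $\fE'$ is cut out of $\fE$ by a regular section of $Q$, so
\begin{equation}\label{eq:excess}
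0^!_\fE\,\alpha=c_{\mathrm{top}}(Q)\cap 0^!_{\fE'}\,\alpha\qquad\text{for every cycle $\alpha$ on $\fE'$.}
\end{equation}

The intrinsic normal cone $\fC_{F/S}$ of a morphism $F\to S$ of Deligne--Mumford type is functorial for commutative squares. Let $b\colon S'\to S$ be a morphism of smooth pure-dimensional stacks, and let $F'=F\times_SS'$. Then $\fC_{F'/S'}$ is a closed substack of $\fC_{F/S}\times_FF'$ \cite[Section~2]{Ma}. We use three standard facts about it.
\begin{enumerate}
\item[(C1)] If $b$ is flat, then $\fC_{F'/S'}=\fC_{F/S}\times_FF'$ (loc.\ cit.).
\item[(C2)] If $b$ is projective and birational, then $b_*[\fC_{F'/S'}]=[\fC_{F/S}]$ as cycles. This can be checked in smooth charts, where it is shown in the proof of \cite[Prop~4.2(a)]{Fu}.
\item[(C3)] If $S'$ is a divisor $D\subset S$, and $\fC_{F/S}$ is embedded in a vector bundle stack $\fE$ as above, then $D\cdot0^!_\fE[\fC_{F/S}]=0^!_\fE[\fC_{F'/D}]$ in $A_*(F')$. This is the commutativity of Gysin maps \cite[Thm~4.3]{Ma}; see also \cite[Prop~7.2]{BF}.
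\end{enumerate}

\subsection{Acknowledgments}

Several ingredients are borrowed. Working over a stack of bundles goes back to \cite{CL12}, and to Picciotto \cite{Pi} for general targets. The description of the cosection by a $(-1)$-shifted function, its Koszul model, and the derivation of Proposition~\ref{prop:degeneracy} from quasi-smoothness alone follow Oh--Thomas \cite[Section~2]{OT24}, which is the closest earlier work. Lemma~\ref{lem:base} is a localized form of \cite[Prop~3]{KKP}; compare \cite[Appendix~B]{CJW}. Lemma~\ref{lem:resolution} adapts the approximation argument of Totaro and Edidin--Graham \cite{To,EG}.

\section{The perfect obstruction theory}\label{sec:pot}

\subsection{A general set-up}

A morphism $\bF\to S$ from a derived algebraic stack to a classical one is \emph{quasi-smooth} if $\LL_{\bF/S}$ is perfect of amplitude $[-1,0]$. This may be checked after restriction to $F$. In that case $\LL_{\bF/S}|_F\to\LL_{F/S}$ is a perfect obstruction theory \cite[Section~1]{STV}, so there is a closed embedding
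\begin{equation}\label{eq:embed}
\fC_{F/S}\subset\fE_{F/S}:=h^1/h^0(\TT_{\bF/S}|_F).
\end{equation}
Since cotangent complexes are functorial, \eqref{eq:embed} is natural for commutative squares $(\bF'\to S')\to(\bF\to S)$.

For a perfect complex $L$ on $S$, let $\Tot(L)$ be the derived stack whose points over $T\to S$ are the maps $\OO_T\to L|_T$. If $L=[L_0\to L_1]$ is a complex of bundles in degrees $0$ and $1$, this is the derived zero locus of the induced section of $L_1$ on the total space of $L_0$. So $\Tot(L)\to S$ is affine, of finite type and quasi-smooth whenever $L$ has amplitude $[0,1]$. We write $\AA^1[-1]$ for $\Tot(\CC[-1])$.

Allowing derived test schemes in the definition of $\Sec(Z/\cC)$ gives a derived algebraic stack $\bSec(Z)$ with truncation $\Sec(Z/\cC)$. On it, the adjoint of the differential of $\n$ is an isomorphism
\begin{equation}\label{eq:cotangent}
R\pi_*(L\n^*\LL_{Z/\cC}\otimes\omega[1])\xrightarrow{\ \sim\ }\LL_{\bSec(Z)/\fM},
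\end{equation}
natural in $Z$. See \cite[Section~5.1]{HLP} and \cite[Section~3]{KMMP}, and \cite[Appendix~C]{TV} for deducing algebraicity from that of the truncation. Restricting \eqref{eq:cotangent} to the truncation identifies \eqref{eq:pot} with the natural map from $\LL_{\bSec(Z)/\fM}$ to $\LL_{\Sec(Z/\cC)/\fM}$. By its definition, $\bSec$ preserves derived fiber products.

\subsection{The moduli}\label{sec:moduli}

We abbreviate
\[
P=\cM(Y),\qquad M=\cM(X),\qquad F=\cM(Y,E),
\]
and let $\bP$, $\bM$, $\bF$ be the corresponding open substacks of the derived moduli of sections. Assumption (ii) says that $\bP$ and $\bM$ are quasi-smooth over $\fM$. We may treat the connected components of $P$ separately, so we assume that $P$ is connected.

The stack $\bSec(\cC\times BGL_r)$ parametrizes curves with a vector bundle $\E$. By \eqref{eq:cotangent} its cotangent complex over $\fM$ is $R\pi_*(\E\otimes\E^\vee\otimes\omega)$, of amplitude $[0,1]$. It is therefore smooth over $\fM$, and in particular classical. Let $\fB$ be a connected open substack of finite type containing the image of $P$ under $f\mapsto f^*E$. On $\fB$, set
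\[
V=R\pi_*\E .
\]
This complex is perfect of amplitude $[0,1]$ and rank $\chi$, and its formation commutes with base change. Serre duality for twisted curves (see \cite{We}) gives $R\pi_*(\E^\vee\otimes\omega)=V^\vee[-1]$. Thus $\Tot(V)$ parametrizes sections of $\E$, and $\Tot(V^\vee[-1])$ parametrizes $p$-fields. In particular
\begin{equation}\label{eq:F}
\bF=\bP\times_\fB\Tot(V^\vee[-1]).
\end{equation}

\begin{proposition}\label{prop:stack}
The stack $F$ is Deligne--Mumford, separated and of finite type, and \eqref{eq:pot} is a perfect obstruction theory on it.
\end{proposition}

\begin{proof}
By \eqref{eq:F}, the map $\bF\to\bP$ is affine, of finite type and quasi-smooth. Now apply (i) and (ii).
\end{proof}

From here on $s$ is regular. Then $X$ is the derived fiber product of $(E,s)\colon Y\to[\AA^r/GL_r]$ with the zero section $BGL_r$. Applying $\bSec$ gives a map $\bP\to\Tot(V)$, namely $f\mapsto f^*s$, with $\bM=\bP\times_{\Tot(V)}\fB$. Its product with $\Tot(V^\vee[-1])$ is a map
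\begin{equation}\label{eq:U}
\bF\longrightarrow\bU:=\Tot(V\oplus V^\vee[-1])\qquad\text{such that}\qquad\bM=\bF\times_\bU\fB,
\end{equation}
where $\fB\to\bU$ is the zero section.

\section{The cosection}\label{sec:cosec}

\subsection{Cosection localized virtual cycles}

In this subsection $\bF\to S$ is any quasi-smooth morphism such that $S$ is smooth of pure dimension and $F$ is of finite type with affine stabilizers. Let $w\colon\bF\to\AA^1[-1]$ be a morphism. Its differential $\TT_{\bF/S}\to\OO[-1]$ gives a cosection $\sigma\colon\fE\to\OO_F$ of $\fE=\fE_{F/S}$. The \emph{degeneracy locus} $F(\sigma)$ is the closed substack whose ideal is the image of $\sigma$.

The truncation of $S\times\AA^1[-1]$ is $S$, so for this stack \eqref{eq:embed} is the zero section of the trivial line bundle. By naturality, $\sigma$ vanishes on $\fC_{F/S}$.

Let $\wh F$ be the blow-up of $F$ along $F(\sigma)$, with exceptional divisor $\wh\rho\colon\wh D\to F(\sigma)$. On $\wh F$ the cosection becomes a surjection $\fE\to\OO(-\wh D)$, whose kernel $\wh\fK$ is a vector bundle stack. For an integral closed substack $\fc\subset\fE$ on which $\sigma$ vanishes, define a class in $A_*(F(\sigma))$ by
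\begin{equation}\label{eq:KL}
0^!_\sigma[\fc]=
\begin{cases}
0^!_{\fE|_{F(\sigma)}}[\fc]&\text{if $\fc$ lies over $F(\sigma)$,}\\[3pt]
-\wh\rho_*\big(\wh D\cdot0^!_{\wh\fK}[\wh\fc\,]\big)&\text{otherwise,}
\end{cases}
\end{equation}
where $\wh\fc\subset\wh\fK$ is the strict transform. Extend this linearly to cycles, and set
\[
[F/S]^\vir_\loc=0^!_\sigma[\fC_{F/S}],\qquad[F/S]^\vir=0^!_\fE[\fC_{F/S}].
\]

When $F$ is Deligne--Mumford, \eqref{eq:KL} is the localized Gysin map of \cite[Sections~2--3]{KL}. (There the second line is evaluated on a generically finite cover on which the image of $\sigma$ is invertible, and divided by the degree. Such a cover maps to $\wh F$, so the two agree by the projection formula.) For other $F$ we only use \eqref{eq:KL} as a function on cycles.

By \eqref{eq:excess} with $Q=\OO(-\wh D)$, the pushforward of $0^!_\sigma[\fc]$ to $F$ is $0^!_\fE[\fc]$. Hence, for the inclusion $i\colon F(\sigma)\to F$,
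\begin{equation}\label{eq:push}
i_*[F/S]^\vir_\loc=[F/S]^\vir .
\end{equation}

\begin{lemma}\label{lem:base}
Let $S'\to S$ be smooth, with $S'$ of pure dimension.
\begin{enumerate}
\item Suppose $S'\to S$ is of finite type with affine diagonal, and let $u\colon\bF'=\bF\times_SS'\to\bF$. Then $F'(\sigma)=u^{-1}F(\sigma)$ and $[F'/S']^\vir_\loc=u^*[F/S]^\vir_\loc$.
\item Suppose $\bF\to S$ factors through $S'$. Then $\bF\to S'$ is quasi-smooth, the degeneracy locus is unchanged, and $[F/S']^\vir_\loc=[F/S]^\vir_\loc$.
\end{enumerate}
Taking $w=0$ gives the same statements for ordinary virtual cycles.
\end{lemma}

\begin{proof}
In (2), quasi-smoothness follows from the transitivity triangle, because $\LL_{S'/S}$ has amplitude $[0,1]$. In either case let $\fC'\subset\fE'$ be the embedding \eqref{eq:embed} relative to $S'$, and let $\theta\colon\fE'\to\fE$ be the natural map. The cosection of $\fE'$ is $\sigma\circ\theta$ by the chain rule.

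We claim that $\theta$ is smooth and surjective on fibers, and that $\theta^{-1}\fC_{F/S}=\fC'$. In (1) this is (C1). In (2) the claim is local on $S$ and $F$, so we may embed $\bF$ in a scheme $R$ that is smooth over $S'$. The embeddings \eqref{eq:embed} relative to $S'$ and to $S$ are then the quotients of $\fC_{F/R}\subset\fE_{F/R}$ by $T_{R/S'}$ and by $T_{R/S}$, which proves the claim.

It follows that the degeneracy locus, its blow-up, the kernel $\wh\fK$ and the strict transforms relative to $S'$ are the preimages of those relative to $S$. Each operation in \eqref{eq:KL} commutes with smooth pullback, and the lemma follows.
\end{proof}

\subsection{The cosection on the moduli of $p$-fields}

We return to Section~\ref{sec:moduli}. The evaluation pairing $V\otimes V^\vee[-1]\to\OO[-1]$ defines
\[
w\colon\bU\longrightarrow\AA^1[-1].
\]
The Serre pairing is multiplication followed by the trace. So the pullback of $w$ to $\bF$ is the composite of $\bSec(\W)\colon\bF\to\Tot(R\pi_*\omega)$ with the trace. By naturality of \eqref{eq:cotangent}, its differential relative to $\fM$ is the cosection \eqref{eq:cosec}. The localized cycle in Theorem~\ref{thm:main} is therefore $[F/\fM]^\vir_\loc$.

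To write $w$ in coordinates we need a resolution of $V$. One exists after a base change that loses no information.

\begin{lemma}\label{lem:resolution}
There is a smooth surjection $B\to\fB$, of finite type and with affine diagonal, with $B$ connected and such that
\begin{enumerate}
\item on $B$ we have $V\cong[V_0\xrightarrow{d}V_1]$ for vector bundles $V_0$ and $V_1\neq0$;
\item the pullback $A_*(M)\to A_*(M\times_\fB B)$ is injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h$ be the maximum of $\dim H^1(V|_x)$ over the points $x$ of $\fB$, and fix $k>h+\dim P$. Let $\fV=\Tot(V[1]^{\oplus k})$. This is a vector bundle stack over $\fB$ of relative dimension $e=-k\chi$, and it carries a universal map $\OO^{\oplus k}\to V[1]$. Let $B\subset\fV$ be the open substack where the induced map $\CC^k\to H^1(V|_x)$ is surjective. It surjects onto $\fB$ because $k\geq h$.

On $B$, put $V_1=\OO^{\oplus k}$ and complete the universal map to a triangle $V\to V_0\to V_1\to V[1]$. The fibers of the perfect complex $V_0$ have cohomology only in degree $0$. So $V_0$ is a vector bundle, proving (1).

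The $k$-tuples that fail to span a vector space of dimension at most $h$ have codimension at least $k-h+1>\dim M$. Hence the complement of $M\times_\fB B$ in $M\times_\fB\fV$ has dimension less than $e$. By homotopy invariance and excision, the maps
\[
A_j(M)\longrightarrow A_{j+e}(M\times_\fB\fV)\longrightarrow A_{j+e}(M\times_\fB B)
\]
are isomorphisms for $j\geq0$. For $j<0$ we have $A_j(M)=0$, as $M$ is Deligne--Mumford. This proves (2).
\end{proof}

\emph{From now until the end of Section~\ref{sec:blowup}, the letters $\bP,\bM,\bF,\bU$ and their truncations denote the base changes to $B$.} These truncations are of finite type, and $P,M,F$ have affine stabilizers.

Let $N\to B$ be the total space of $V_0\oplus V_1^\vee$, with points $(v,p)$. It is a smooth stack, and its rank $m=\rk V_0+\rk V_1$ is positive and congruent to $\chi$ modulo $2$. On $N$, the bundle $N^\vee=V_0^\vee\oplus V_1$ has a tautological cosection $\tau\colon N^\vee\to\OO_N$, given by pairing with $(v,p)$. It also has the section
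\[
\zeta(v,p)=(-d^\vee p,\,dv),\qquad\text{which satisfies}\quad\tau\circ\zeta=0 .
\]

\begin{lemma}\label{lem:koszul}
The stack $\bU$ is the derived zero locus of $\zeta$ in $N$. The cosection of $\fE_{U/N}=N^\vee|_U$ defined by $w$ is $\tau$.
\end{lemma}

\begin{proof}
The algebra of functions of $\bU$ over $B$ is $\Sym(V^\vee\oplus V[1])$, which is the Koszul algebra of $\zeta$. In local bases of $V_0$ and $V_1$, it has generators $v_a,p_c$ in degree $0$ and $\xi_a,\eta_c$ in degree $-1$, with $\partial\xi=-d^\vee p$ and $\partial\eta=dv$. Here $(v_a,\eta_c)$ is a basis of $V^\vee$, and $(\xi_a,p_c)$ is the dual basis of $V[1]$. The evaluation pairing is thus the cocycle
\[
w=\sum_av_a\xi_a+\sum_cp_c\eta_c .
\]
Relative to $N$ the functions $v_a$ and $p_c$ are constants, so the differential of $w$ is pairing with $(v,p)$.
\end{proof}

\subsection{Degeneracy locus}

By Lemma~\ref{lem:base}(2), the composite $\bF\to\bU\to N$ is quasi-smooth. Put $\fE=\fE_{F/N}$. The triangle
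\[
\TT_{\bF/\bU}\longrightarrow\TT_{\bF/N}\longrightarrow\TT_{\bU/N}=N^\vee[-1]
\]
gives a map $\lambda\colon\fE\to N^\vee$, and Lemma~\ref{lem:koszul} shows that the cosection of $\fE$ is
\[
\sigma=\tau\circ\lambda .
\]
By \eqref{eq:U}, the substack $M\subset F$ is the classical preimage of the zero section $B\subset N$, and $\TT_{\bF/\bU}$ restricts on it to $\TT_{\bM/B}$. This complex has amplitude $[0,1]$ by (ii) and Lemma~\ref{lem:base}. The triangle therefore restricts to an exact sequence of vector bundle stacks
\begin{equation}\label{eq:ses}
0\longrightarrow\fE_{M/B}\longrightarrow\fE|_M\xrightarrow{\ \lambda\ }N^\vee\longrightarrow0 ,
\end{equation}
whose first map is induced by the square $(\bM\to B)\to(\bF\to N)$.

\begin{proposition}\label{prop:degeneracy}
As closed substacks of $F$, we have $F(\sigma)=M$.
\end{proposition}

\begin{proof}
By \eqref{eq:F}, the sequence $\bF\to\bU\to N$ is the product over $B$ of the sequences
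\[
\bP\to\Tot(V)\to V_0\qquad\text{and}\qquad\Tot(V^\vee[-1])\xrightarrow{\ =\ }\Tot(V^\vee[-1])\to V_1^\vee .
\]
So $\lambda$ is the direct sum of a map $\mu\colon\fE_{P/V_0}\to V_1$, pulled back from $P$, and the identity of $V_0^\vee$. By \eqref{eq:ses}, $\mu$ is surjective along $M=\{v=0\}\subset P$. Hence $\lambda$ is surjective on an open neighborhood of $\{v=0\}$ in $F$. There the image of $\sigma$ equals that of $\tau$, which is the ideal of $M$. At a point with $v\neq0$, the cosection is already nonzero on the summand $V_0^\vee$.
\end{proof}

\section{Calculation on the exceptional divisor}\label{sec:calc}

\subsection{The blow-up}\label{sec:blowup}

Our goal is the following identity over $B$.

\begin{theorem}\label{thm:calc}
We have $[F/N]^\vir_\loc=(-1)^m\,[M/B]^\vir$ in $A_*(M)$.
\end{theorem}

Let $b\colon\wt N\to N$ be the blow-up of the zero section. Its exceptional divisor $D=\PP(N)$ is a $\PP^{m-1}$-bundle over $B$, and $\OO(-D)|_D=\OO(1)$. On $\wt N$ the tautological cosection gives an exact sequence of vector bundles
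\begin{equation}\label{eq:K}
0\longrightarrow K\longrightarrow N^\vee\xrightarrow{\ \wt\tau\ }\OO(-D)\longrightarrow0 .
\end{equation}
Form the classical fiber product $\wt F=F\times_N\wt N$. The preimage of $D$ in $\wt F$ is the projective bundle
\[
\rho\colon D_M:=M\times_BD\longrightarrow M .
\]
On $\wt F$, consider $\wt\tau\circ\lambda\colon\fE\to\OO(-D)$. It is surjective along $D_M$ by \eqref{eq:ses}, and elsewhere by Proposition~\ref{prop:degeneracy}. Its kernel $\fK=\lambda^{-1}(K)$ is therefore a vector bundle stack on $\wt F$. We also write $b$ for the projection $\fE|_{\wt F}\to\fE$.

\begin{lemma}\label{lem:contained}
The cone $\fC_{\wt F/\wt N}\subset\fE|_{\wt F}$ is contained in $\fK$.
\end{lemma}

\begin{proof}
By naturality of \eqref{eq:embed}, $\lambda$ maps this cone to the normal cone $C_{\wt U/\wt N}\subset N^\vee$ of the zero locus $\wt U$ of $b^*\zeta$. Since $\tau\circ\zeta=0$, the section $b^*\zeta$ takes values in the subbundle $K$. So $C_{\wt U/\wt N}$ lies in $K$.
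\end{proof}

\begin{lemma}\label{lem:formula}
For every cycle $\alpha$ on $\fK$ we have $0^!_\sigma(b_*\alpha)=-\rho_*\big(D\cdot0^!_\fK\,\alpha\big)$.
\end{lemma}

\begin{proof}
We may assume that $\alpha=[\fc]$ with $\fc$ integral. By Proposition~\ref{prop:degeneracy}, the blow-up $\wh F$ is the closure of $F\setminus M$ in $\wt F$, and $D$ and $\fK$ restrict on it to $\wh D$ and $\wh\fK$. If $\fc$ does not lie over $D$, then it is the strict transform of its image, and the assertion is the second line of \eqref{eq:KL}.

If $\fc$ lies over $D$, then intersecting with $-D$ is capping with $c_1(\OO(-D))$. Working over $D_M$ and using \eqref{eq:excess}, the right side becomes
\[
\rho_*\big(c_1(\OO(-D))\cap0^!_\fK[\fc]\big)=\rho_*\,0^!_{\fE|_{D_M}}[\fc]=0^!_{\fE|_M}\,b_*[\fc].
\]
This is the first line of \eqref{eq:KL}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:calc}]
By Lemma~\ref{lem:contained} we may take $\alpha=[\fC_{\wt F/\wt N}]$ in Lemma~\ref{lem:formula}. Then $b_*\alpha=[\fC_{F/N}]$ by (C2), and applying (C3) gives
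\begin{equation}\label{eq:step1}
[F/N]^\vir_\loc=-\rho_*\big(D\cdot0^!_\fK[\fC_{\wt F/\wt N}]\big)=-\rho_*\,0^!_\fK[\fC_{D_M/D}].
\end{equation}

As $D\to B$ is flat, (C1) gives $\fC_{D_M/D}=\rho^*\fC_{M/B}$. The square $(D_M\to D)\to(F\to N)$ factors through $(M\to B)$. So by naturality of \eqref{eq:embed}, this cone is embedded in $\fE|_{D_M}$ through $\rho^*\fC_{M/B}\subset\rho^*\fE_{M/B}$ and the first map of \eqref{eq:ses}. Taking the preimage of $K$ in \eqref{eq:ses} gives an exact sequence
\[
0\longrightarrow\rho^*\fE_{M/B}\longrightarrow\fK|_{D_M}\longrightarrow K\longrightarrow0 ,
\]
so \eqref{eq:excess} yields
\begin{equation}\label{eq:step2}
0^!_\fK[\fC_{D_M/D}]=c_{m-1}(K)\cap\rho^*[M/B]^\vir .
\end{equation}

Finally let $H=c_1(\OO(1))$. By \eqref{eq:K}, on $D$ we have
\[
c_{m-1}(K)=\sum_{j=0}^{m-1}(-H)^j\,c_{m-1-j}(N^\vee).
\]
The operator $\rho_*(H^j\cap\rho^*(-))$ is zero for $j<m-1$ and the identity for $j=m-1$. Hence the pushforward of \eqref{eq:step2} is $(-1)^{m-1}[M/B]^\vir$. Substituting this in \eqref{eq:step1} proves the theorem.
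\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

We restore the notation $M=\cM(X)$ and $F=\cM(Y,E)$, and write $M_B$ and $F_B$ for their base changes to $B$, with projection $u$. The first sentence of the theorem is Proposition~\ref{prop:stack}.

By Lemma~\ref{lem:base} and Proposition~\ref{prop:degeneracy}, the closed substacks $F(\sigma)$ and $M$ have the same preimage in $F_B$. They are equal because $u$ is smooth and surjective. Equation \eqref{eq:thma} is now \eqref{eq:push}.

Apply Lemma~\ref{lem:base} to the smooth maps $\fB\to\fM$, $B\to\fB$ and $N\to B$. Together with Theorem~\ref{thm:calc}, this gives
\[
u^*[F/\fM]^\vir_\loc=[F_B/N]^\vir_\loc=(-1)^m[M_B/B]^\vir=(-1)^m\,u^*[M/\fM]^\vir .
\]
Since $m\equiv\chi\pmod 2$, and $u^*$ is injective on $A_*(M)$ by Lemma~\ref{lem:resolution}, we obtain \eqref{eq:thmb}.\qed

\section{Applications}\label{sec:apps}

\begin{proof}[Proof of Corollary~\ref{cor:apps}]
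Only assumptions (i) and (ii) need to be checked. In both cases $\cM(X)$ is a disjoint union of moduli of the same kind as $\cM(Y)$, with target $X$. For stable maps, (i) is proved in \cite{AV} and (ii) in \cite[Section~4.5]{AGV}.

For quasimaps, regularity of $s$ makes $X$ the quotient of an affine l.c.i.\ scheme by $G$, so \cite[Section~2]{CCK} applies to both $Y$ and $X$. It gives (i), and it gives quasi-smoothness over the stack of curves with a principal $G$-bundle, which is smooth over $\fM$. The cotangent complexes of $\bP$ and $\bM$ over $\fM$ are thus perfect of amplitude $[-1,1]$. Their $h^1$ vanishes because the moduli are Deligne--Mumford, and (ii) follows.
\end{proof}

\end{document}
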